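\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{epigraph}

\def\CC{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\OO{\mathcal{O}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Real rational curves on non-generic K3 surfaces]
{Abundance of real rational curves on non-generic real K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kharlamov and R\u asdeaconu showed that, on generic primitively polarized
real $K3$ surfaces, the numbers of real and of complex rational curves have
the same logarithmic growth, up to a constant factor, whenever the signed
count is nonzero. We remove the genericity assumption, at the price of a
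smaller constant. The result holds for every surface whose polarizing system
consists of reduced irreducible curves, in particular for every surface of
Picard rank one, and each curve is counted only once. The main step is to
show that in genus $g$ no rational curve enters the Yau--Zaslow formula with
multiplicity above $\exp(\frac95\pi\sqrt g)$.
\end{abstract}

\maketitle

\epigraph{\scriptsize All happy families are alike; each unhappy family is
unhappy in its own way.}{\scriptsize Leo Tolstoy, \emph{Anna Karenina}}

\section*{Introduction}

Signed counts, in the form introduced by Welschinger \cite{w}, are the main
source of lower bounds in real enumerative geometry. They often reveal
\emph{abundance}: the logarithms of the numbers of real and of complex
solutions have the same order of growth (see \cite{iks}). Such bounds concern
generic data. When the data become special, solutions collide, and one is led
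to ask \emph{how many real solutions remain distinct, and whether abundance
survives.}

For rational curves on a primitively polarized real $K3$ surface of genus $g$,
Kharlamov and R\u asdeaconu computed the signed count in \cite{kr1} and deduced
abundance in \cite{kr2}. They assume that the Picard rank is one and that all
rational curves in the polarizing system are nodal. The second condition holds
generically, by Chen's theorem \cite{chen}, but that theorem does not say
which surfaces satisfy it. Without it, the Yau--Zaslow formula \cite{yz}
counts curves with the multiplicities studied by Beauville \cite{be} and by
Fantechi, G\"ottsche and van Straten \cite{fgs}. Each ordinary cusp, for
instance, doubles the multiplicity. The genus leaves room for $g$ cusps, while
the total count is only $\exp O(\sqrt g)$. A priori, therefore, a few curves
could absorb the whole count.

We show that this never happens. The proof combines a global and a local
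inequality. The global one restricts the singular branches of a rational
curve, and comes from Bayer and Macr\`\i's description \cite{bm} of the cone of
curves of the Hilbert scheme $X^{[n]}$. For $n=2$ it expresses the positivity
of the twisted cotangent bundle, which Gounelas and Ottem \cite{go} and Anella
and H\"oring \cite{ah} studied by way of $X^{[2]}$. Other curves in $X^{[n]}$
built from curves on $X$ appear in work of Ciliberto and Knutsen \cite{ck}. The
local inequality bounds the contribution of a branch in terms of its
semigroup. Exact formulas for this contribution are known, see \cite{be} for
the branches $x^p=y^q$ and Kivinen and Tsai \cite{kt} in general. We estimate
it directly and do not use them.

Section \ref{statement} recalls the generic case and states the results. In
Section \ref{analysis} we prove the global inequality, bound the multiplicity
by the Puiseux exponents, compare the two estimates by means of the gaps of
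the semigroup, and deduce abundance. Section \ref{remarks} discusses the
hypothesis and what remains open. An elementary numerical estimate is left to
the appendix.

\section{The signed count and the main statement}\label{statement}

Let $X$ be a complex $K3$ surface and $L$ an ample line bundle with
$L^2=2g-2$, $g\ge2$. We call $L$ \emph{indecomposable} if all members of $|L|$
are reduced and irreducible. This is so whenever $L$ generates the Picard
group. The pair $(X,L)$ is \emph{generic} if $L$ generates the Picard group
and all rational curves in $|L|$ are nodal. It is \emph{real} if $X$ carries an
anti-holomorphic involution which lifts to an involution of $L$. In that case
$e_\RR$ denotes the Euler characteristic of the real locus, and $r(X)$ the
number of distinct real (that is, conjugation invariant) rational curves in
$|L|$.

Define $c_g$ and $w_g$ by
$$
\sum_{g\ge0}c_gq^g=\prod_{s\ge1}(1-q^s)^{-24},\qquad
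\sum_{g\ge0}w_gq^g=\prod_{s\ge1}(1+q^s)^{-e_\RR}(1-q^{2s})^{-(24-e_\RR)/2}.
$$
Put $\rho=\frac12$ if $e_\RR\ge0$, and $\rho=\sqrt{(8-e_\RR)/32}$ if $e_\RR<0$.
In asymptotic statements $e_\RR$ is fixed and $g\to\infty$, through even
values if $e_\RR=0$.

\begin{thm}[\cite{kr1,kr2}]\label{generic}
If $(X,L)$ is real and generic, then $|w_g|\le r(X)\le c_g$. Moreover,
$\log c_g\sim4\pi\sqrt g$ and $\log|w_g|\sim\rho\log c_g$.
\end{thm}

For a rational curve $C$, let $\kappa(C)$ be the sum of $p-1$ over all its
local branches, where $p$ is the multiplicity of the branch. Set
$$
B_g(\kappa)=\kappa\Bigl(3+\log\frac{16g}{\kappa^2}\Bigr),\qquad B_g(0)=0 .
$$
This function increases on $[0,4\sqrt g]$.

\begin{thm}\label{main}
Let $(X,L)$ be any real polarized $K3$ surface of genus $g\ge2$ with $L$
indecomposable.
\begin{itemize}
\item[i)] We have $r(X)\ge|w_g|\exp\bigl(-\frac95\pi\sqrt g\bigr)$.
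\item[ii)] Let $\kappa$ be the maximum of $\kappa(C)$ over the real rational
curves $C\in|L|$, or $0$ if there are none. Then $\kappa\le4\sqrt g$ and
$r(X)\ge|w_g|\exp(-B_g(\kappa))$.
\end{itemize}
\end{thm}

Generic surfaces have $\kappa=0$, so ii) contains the lower bound of Theorem
\ref{generic}. The bound $r(X)\le c_g$ holds for all indecomposable $L$, because
the multiplicities in the Yau--Zaslow formula are positive \cite{be,fgs}. Since
$\rho\ge\frac12>\frac9{20}$, we obtain abundance without genericity.

\begin{cor}\label{abundance}
Uniformly over all real $(X,L)$ with $L$ indecomposable,
$$
\Bigl(\rho-\frac9{20}-o(1)\Bigr)\log c_g\le\log r(X)\le\log c_g .
$$
Along any sequence of such surfaces with $\kappa=o(\sqrt g)$, the term
$\frac9{20}$ can be omitted.
\end{cor}

When $L$ is indecomposable, the stable maps of genus $0$ and class $L$ are the
normalizations $f\colon\PP^1\to C$ of the rational curves $C\in|L|$. There are
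finitely many, as $X$ is not uniruled. Let $m(C)$ be the length of the moduli
scheme of stable maps to $X$ at $f$. It coincides with Beauville's multiplicity
(see \cite{fgs} and the corrected proof by Zhao \cite{zh}), although we only
need the definition. Theorem \ref{main} rests on the following estimate.

\begin{thm}\label{multiplicity}
If $L$ is indecomposable, every rational curve $C\in|L|$ satisfies
$$
\kappa(C)\le4\sqrt g,\qquad
\log m(C)\le\min\Bigl\{\tfrac95\pi\sqrt g,\ B_g(\kappa(C))\Bigr\}.
$$
\end{thm}

\section{Analysis of the multiplicities}\label{analysis}

Throughout this section $L$ is indecomposable, $C\in|L|$ is a rational curve,
and $f\colon\PP^1\to X$ is its normalization. A point $P\in\PP^1$ determines a
branch of $C$. Its semigroup $\Gamma_P$ consists of the orders at $P$ of the
nonzero functions $u\circ f$ with $u\in\OO_{X,f(P)}$. The number of gaps of
$\Gamma_P$ is the $\delta$-invariant $\delta_P$ of the branch, and
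$\sum_P\delta_P\le g$. For a numerical semigroup
$\Gamma=\{0=s_0<s_1<\cdots\}$ we put
$$
W_n(\Gamma)=\sum_{i<n}(s_i-i).
$$
Here $s_i-i$ is the number of gaps below $s_i$, and
$\sum_PW_2(\Gamma_P)=\kappa(C)$.

\subsection{Ramification}

\begin{lemma}\label{degree}
Every nonzero integral class $D$ in the closed cone of curves of $X$ satisfies
$LD\ge g$.
\end{lemma}

\begin{proof}
If an irreducible curve $E$ had $LE\le g-1$, then $(L-E)^2\ge E^2\ge-2$ and
$L(L-E)>0$. By Riemann--Roch $L-E$ would be effective, contradicting
indecomposability. So all curves have degree at least $g$. It follows that a
nonnegative combination $D=\sum a_iE_i$ of distinct irreducible curves
satisfies
$$
D^2\ge-2\sum a_i^2\ge-2(LD/g)^2,
$$
and the inequality between the outer terms extends to the closed cone. An
integral class in this cone with $0<LD<g$ would thus have $D^2>-2$. It would be
effective, which is impossible.
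\end{proof}

For $n\ge2$, let $L_n$ be the class induced by $L$ on $X^{[n]}$, and let
$\xi=-c_1(\OO_X^{[n]})$ be half the class of the exceptional divisor. A curve
class $R$ on $X^{[n]}$ is determined by its component $D$ in $H_2(X)$ and the
number $b=\xi\cdot R$. One has $L_n\cdot R=LD$, and the Beauville--Bogomolov
square is $R^2=D^2-b^2/(2n-2)$. We use the following consequence of
\cite[Theorem 12.2]{bm} (see also \cite[Theorem 1 and Proposition 2]{bht}):
\emph{the closed cone of curves of $X^{[n]}$ is generated by classes with
$R^2\ge0$ together with integral classes with $R^2\ge-(n+3)/2$.}

\begin{lemma}\label{nef}
Every effective curve class $R$ on $X^{[n]}$ satisfies
$$
\xi\cdot R\le\frac{\sqrt{(n-1)(g+n+2)}}{g-1}\;L_n\cdot R .
$$
\end{lemma}

\begin{proof}
It suffices to treat the generators above. Nef classes on $X$ induce nef
classes on $X^{[n]}$, so $D$ lies in the closed cone of curves of $X$. If
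$D=0$, then $b\le0$, because $tL_n-\xi$ is ample for large $t$. Otherwise we use
the Hodge inequality $D^2\le(LD)^2/(2g-2)$ and, for the integral generators,
Lemma \ref{degree}. For both kinds of generators we get
$$
b^2\le(n-1)(LD)^2\Bigl(\frac1{g-1}+\frac{n+3}{g^2}\Bigr)
\le(n-1)(LD)^2\,\frac{g+n+2}{(g-1)^2}. \qedhere
$$
\end{proof}

\begin{thm}\label{global}
For every $n\ge2$ we have $\sum_PW_n(\Gamma_P)\le2n\sqrt{(n-1)g}$.
\end{thm}

\begin{proof}
The left-hand side is at most $(n-1)\sum\delta_P\le(n-1)g$. We may therefore
assume that $\sqrt{(n-1)g}>2n$.

Let $\Delta\subset\PP^1\times\PP^1$ be the diagonal, and let
$Z\subset\PP^1\times X$ be the scheme-theoretic image of the divisor $n\Delta$
under $\mathrm{id}\times f$. The direct image $\mathcal E$ of $\OO_Z$ on $\PP^1$
is a subsheaf of the bundle $\mathcal J$ of $(n-1)$-jets of functions, and
equals it wherever $f$ is an immersion. Hence $Z$ is flat of degree $n$ over
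$\PP^1$ and defines a curve class $R$ on $X^{[n]}$, with
$$
L_n\cdot R=n(2g-2),\qquad
\xi\cdot R=-\deg\mathcal E=n(n-1)+\operatorname{length}(\mathcal J/\mathcal E).
$$
At $P$ the sheaf $\mathcal E$ is generated by the jets of the functions
$u\circ f$. So the length of $\mathcal J/\mathcal E$ at $P$ is the least order
of a Wronskian of $n$ such functions. If $n$ such functions are linearly
independent, their span has a basis with $n$ distinct orders in $\Gamma_P$, and
their Wronskian has order at least $W_n(\Gamma_P)$. Lemma \ref{nef} now gives
$$
\sum_PW_n(\Gamma_P)\le n\sqrt{n-1}\,\bigl(2\sqrt{g+n+2}-\sqrt{n-1}\bigr).
$$
The last factor is at most $2\sqrt g$ exactly when $3n+9\le4\sqrt{(n-1)g}$. This
holds, since $4\sqrt{(n-1)g}>8n$.
\end{proof}

\subsection{Branches}

Consider a singular branch $x=z^p$, $y=\varphi(z)=\sum_{s>p}\varphi_sz^s$, with
characteristic exponents $\beta_1<\dots<\beta_h$. Put $e_0=p$ and
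$e_j=\gcd(e_{j-1},\beta_j)$, so that $e_h=1$. Define
$\sigma_1\le\dots\le\sigma_{p-1}$ by
$$
\sigma_k=\beta_j\quad\text{for}\quad p-e_{j-1}<k\le p-e_j .
$$
Over the ring $S=\CC[[a_2,\dots,a_p]]$, deform the function $x$ to
\begin{equation}\label{unfolding}
x=t^p+a_2t^{p-2}+\dots+a_p,
\end{equation}
and let $\psi=t(1+a_2t^{-2}+\dots+a_pt^{-p})^{1/p}$ be its $p$-th root. Write
$$
\varphi(\psi)=y+\eta,\qquad y\in S[[t]],\qquad\eta=\sum_{j\ge1}u_jt^{-j}.
$$
This makes sense: if $a_i$ has weight $i$, the coefficient of $t^{-j}$ in
$\psi^s$ is a polynomial of weight $s+j$. Let $I\subset S$ be the ideal
generated by all the $u_j$. We shall estimate its Samuel multiplicity
$\mult(I)$. For the standard facts on multiplicities, reductions and integral
closure, see \cite{hs}.

Writing $x=\prod(t-t_i)$, we pull $I$ back to the space of roots
$T=\{\sum t_i=0\}\subset\CC^p$.

\begin{lemma}\label{arcs}
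Let $V\subset T$ be a very general linear subspace of dimension $k$, where
$1\le k\le p-1$. Along any formal arc in $V$ of multiplicity $d$ at the origin,
the order of $I$ is at most $(\sigma_k+k)d$.
\end{lemma}

\begin{proof}
Denote the parameter of the arc by $\lambda^{1/d}$. Then
$t_i=\lambda\tau_i+\cdots$ with $(\tau_i)\in V\setminus\{0\}$, where dots stand
for terms of higher order in $\lambda$. Substitute $t=\lambda\tau$ and work in
$\CC((\tau^{-1}))[[\lambda^{1/d}]]$. We have
$$
x=\lambda^px_0+\cdots,\qquad\psi=\lambda\psi_0+\cdots,\qquad
x_0=\psi_0^p=\prod(\tau-\tau_i),
$$
and all coefficients of $x$ and $y$ are polynomials in $\tau$. Let $N>0$ be the
order of $\eta$ in $\lambda$, possibly infinite. If it is finite, write
$\eta=\lambda^N\eta_0+\cdots$, and let $c\tau^{-j}$ be the leading term of
$\eta_0$. Then $u_j$ has order $N+j$ in $\lambda$. So it is enough to prove that
$N\le\sigma_k$ and $j\le k$.

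\emph{Step 1: $N\le\sigma_k$.}
For a rational number $\nu\le N$, let $\varphi_{<\nu}$ be the sum of the terms
of $\varphi$ of degree less than $\nu$. Form the product
$\prod(y-\tilde\varphi(\psi))$ over the distinct polynomials
$\tilde\varphi(z)=\varphi_{<\nu}(\zeta z)$, $\zeta^p=1$. It is a polynomial in
$x$ and $y$, so its coefficients are polynomials in $\tau$. A factor with
$\tilde\varphi\ne\varphi_{<\nu}$ begins with a nonzero multiple of
$\lambda^s\psi_0^s$, where $s<\nu$ and $\varphi_s\ne0$. The remaining factor is
$\lambda^\nu R_\nu+\cdots$, with
$$
R_\nu=\varphi_\nu\psi_0^\nu\quad(\nu<N),\qquad R_N=\varphi_N\psi_0^N-\eta_0 .
$$
Here $\varphi_\nu=0$ if $\nu$ is not an integer. Thus $R_\nu$, multiplied by
certain of these powers $\psi_0^s$, is a polynomial. By induction, $\psi_0^s$ is
a rational function for all $s<N$ with $\varphi_s\ne0$, and so is $R_N$ if $N$
is finite.

Suppose that $N>\sigma_k=\beta_i$. Then $\psi_0^{e_i}$ is rational, so $x_0$ is
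the $(p/e_i)$-th power of a polynomial. This confines the vector of its roots
to a finite union of subspaces of $T$ of dimension $e_i-1$. Since $k\le p-e_i$,
these meet $V$ only at $0$, a contradiction.

\emph{Step 2: $j\le k$.}
Both $x$ and $y+\eta$ are functions of $\psi$, so their Jacobian with respect
to $(\lambda,\tau)$ vanishes. Hence the Jacobian of $x$ and $\eta$ has
coefficients polynomial in $\tau$. Its leading coefficient is
$$
Q=px_0\eta_0'-Nx_0'\eta_0=-(px_0R_N'-Nx_0'R_N).
$$
The first expression begins with $-pc(j+N)\tau^{p-1-j}$. So $Q$ is a nonzero
polynomial of degree $p-1-j$, and $R_N\ne0$. Choose an integer $M>0$ with
$MN/p\in\ZZ$, and consider the rational function $F=R_N^M/x_0^{MN/p}$. It
satisfies
$$
F(\infty)=\varphi_N^M,\qquad Q=-\frac pM\,x_0R_N\frac{F'}F .
$$
In particular, $F$ is not constant. At a point of $\CC$ where $F\ne0,\infty$,
the function $R_N$ is finite, so $Q$ vanishes there if $x_0$ or $F'$ does.
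Therefore the set
$$
\Sigma=\{0,\infty,\varphi_N^M\}\cup F(\{Q=0\})
$$
contains the critical values of $F$ and the images of
$\infty,\tau_1,\dots,\tau_p$.

For fixed $N$ and $M$, the set $\Sigma$ has at most $p-1-j$ moving points. By
Riemann's existence theorem, coverings of a given degree branched over such
sets, with marked points over $\Sigma$, form finitely many algebraic families
of dimension at most $p-1-j$. The marked covering determines $(\tau_i)$ up to
an affine change of $\tau$, hence up to scaling, since $\sum\tau_i=0$. So
$(\tau_i)$ lies in a countable union, depending only on $\varphi$ and $j$, of
algebraic cones of dimension at most $p-j$. If $k<j$, a very general $V$ meets
these cones only at $0$. Thus $j\le k$.
\end{proof}

The passage from orders on general linear sections to the multiplicity is a
known device, cf.\ Hickel \cite{hi}. We include the short argument.

\begin{prop}\label{puiseux}
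The ideal $I$ has finite colength, and
$$
\mult(I)\le\frac1{p!}\prod_{k=1}^{p-1}(\sigma_k+k).
$$
\end{prop}

\begin{proof}
The first claim is Lemma \ref{arcs} for $V=T$. Take a very general flag
$V_1\subset\dots\subset V_{p-1}=T$. Let $\mu_k$ be the multiplicity of $I$ on
$V_k$, and put $\mu_0=1$. General elements $v_1,\dots,v_{k-1}$ of $I$ generate
a reduction of $I$ on $V_{k-1}$. They cut out in $V_k$ a complete intersection
curve $Y$ with $Y\cdot V_{k-1}=\mu_{k-1}$, so $Y$ has multiplicity at most
$\mu_{k-1}$. A further general element $v_k$ has the same order as $I$ on each
branch of $Y$. By Lemma \ref{arcs},
$$
\mu_k\le Y\cdot\{v_k=0\}\le(\sigma_k+k)\mu_{k-1}.
$$
Finally $\mu_{p-1}=p!\mult(I)$, since the map from roots to coefficients is
finite and flat of degree $p!$.
\end{proof}

For $h=1$ the right-hand side is $\frac1{p+\beta_1}\binom{p+\beta_1}p$, the
exact value found in \cite{be}. We return to the curve $C$, and write
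$I_P\subset S_P$ for the ideal attached to a singular branch $P$.

\begin{prop}\label{product}
We have $m(C)\le\prod_P\mult(I_P)$, the product being over the singular
branches of $C$.
\end{prop}

\begin{proof}
Let $A$ be the local ring of the scheme of stable maps at $f$, and
$\PP^1_A\to X$ the universal map. The unfolding \eqref{unfolding} is versal.
So at each singular branch $P$ there is a formal coordinate $t$ on $\PP^1_A$,
reducing to $z$, in which the pull-back of $x$ has the form \eqref{unfolding}
with nilpotent $a_i\in A$. This defines a homomorphism
$\widehat S\to A$, where $\widehat S$ is the completed tensor product of the
$S_P$.

This homomorphism is onto. Indeed, a tangent vector to
$\operatorname{Spec}A$ is a section of $f^*T_X/T_{\PP^1}$. Modulo torsion this
sheaf has degree $-2-\kappa(C)$, so the section is torsion. It is thus supported
at the singular branches, where it is represented by a multiple of
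$\partial_x+\frac{dy}{dx}\partial_y$. If the vector annihilates all the $a_i$,
then its representative in the coordinate $t$ has zero $x$-component, and so
it vanishes.

Let $J$ be the kernel, and let $\alpha\colon\widehat S\to\CC[[\lambda]]$ be an
arc with $\alpha(J)\subset(\lambda^k)$. It induces a deformation of $f$ over
$A_k=\CC[\lambda]/(\lambda^k)$. The pull-back of the holomorphic $2$-form of
$X$ lies in $H^0(\Omega^1_{\PP^1})\otimes\Omega^1_{A_k}=0$. On the punctured
formal neighborhood of $P$ we may use $\psi$ as a coordinate, and write the
deformation as $x=\psi^p$, $y=Y(\psi,\lambda)$. Then $dx\wedge dy=0$ means that
$\partial_\lambda Y\equiv0\bmod\lambda^{k-1}$. Hence $Y=\varphi(\psi)$ over
$A_k$. As $Y$ has no pole in $t$, we get $\alpha(I_P)\subset(\lambda^k)$.

By the valuative criterion, each $I_P$ lies in the integral closure
$\overline J$. Choose for each $P$ a reduction of $I_P$ generated by a system
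of parameters of $S_P$. Together they generate a parameter ideal
$J'\subset\overline J$ of colength $\prod\mult(I_P)$. Therefore
$$
m(C)=\dim\widehat S/J\le\mult(J)=\mult(\overline J)\le\mult(J')
=\prod_P\mult(I_P). \qedhere
$$
\end{proof}

\subsection{Gaps}

For a numerical semigroup $\Gamma$ and an integer $\ell\ge1$, let $i(\ell)$ be
the number of elements of $\Gamma$ in $[0,\ell)$. Exactly $s_i-i$ gaps satisfy
$i(\ell)\le i$. Summing by parts twice, we obtain
\begin{equation}\label{G}
G(\Gamma):=\sum_{\ell\text{ a gap}}\frac1{i(\ell)}
=\sum_{i\ge1}\frac{s_i-i}{i(i+1)}
=\sum_{n\ge2}\frac{2\,W_n(\Gamma)}{(n-1)n(n+1)} .
\end{equation}
The following estimate for semigroups with two generators is proved in the
appendix.

\begin{lemma}\label{two}
For coprime integers $2\le n<b$,
$$
G(\langle n,b\rangle)\ge E(n,b)+0.13\,(n-1),\quad\text{where}\quad
E(n,b)=\int_1^n\log\Bigl(1+\frac{b-1}u\Bigr)du .
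$$
\end{lemma}

\begin{thm}\label{local}
A singular branch of multiplicity $p$ with semigroup $\Gamma$ satisfies
$$
\log\mult(I)\le G(\Gamma)-0.13\,(p-1).
$$
\end{thm}

\begin{proof}
Put $n_j=e_{j-1}/e_j$ and $b_j=(\beta_j+p-e_{j-1})/e_j$. These integers are
coprime, and $2\le n_j<b_j$. The bound of Proposition \ref{puiseux} equals
$$
\prod_{j=1}^h\ \prod_{u=e_j+1}^{e_{j-1}}\Bigl(1+\frac{e_j(b_j-1)}u\Bigr).
$$
Comparing sums with integrals, we get
\begin{equation}\label{sumE}
\log\mult(I)\le\sum_je_jE(n_j,b_j).
\end{equation}

We recall the structure of $\Gamma$ \cite[Chapter II]{za}. There are numerical
semigroups $\Gamma_0=\ZZ_{\ge0},\Gamma_1,\dots,\Gamma_h=\Gamma$, where
$\Gamma_j$ has $\delta_j$ gaps and conductor $2\delta_j$, such that
$$
\Gamma_j=\bigsqcup_{a=0}^{n_j-1}
\bigl(a(b_j+2n_j\delta_{j-1})+n_j\Gamma_{j-1}\bigr).
$$
(In the usual notation, $b_j+2n_j\delta_{j-1}=\bar\beta_j/e_j$.)

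Fix $j$, abbreviate $n=n_j$, $b=b_j$, $\delta=\delta_{j-1}$, and put
$\Lambda=\langle n,b+n\delta\rangle$. Consider the bijection
$\Lambda\to\Gamma_j$ given by
$$
a(b+n\delta)+nk\longmapsto a(b+2n\delta)+n\,s_k(\Gamma_{j-1}),
\qquad0\le a<n,\quad k\ge0 .
$$
The elements with $a=0$ and $k<\delta$ are the $\delta$ smallest ones on both
sides. Every other element is increased by at least $n\delta$, because
$s_k(\Gamma_{j-1})=k+\delta$ for $k\ge\delta$. Hence, for all $i$,
$$
s_i(\Gamma_j)\ge s_i(\Lambda)+n\bigl(s_i(\Gamma_{j-1})-i\bigr).
$$
By \eqref{G}, Lemma \ref{two}, and the monotonicity of $E$ in its second
argument,
$$
G(\Gamma_j)-n_jG(\Gamma_{j-1})\ge G(\Lambda)\ge E(n_j,b_j)+0.13\,(n_j-1).
$$
Multiply by $e_j$, sum over $j$, and use \eqref{sumE} together with
$\sum e_j(n_j-1)=p-1$.
\end{proof}

\subsection{Abundance}

\begin{proof}[Proof of Theorem \ref{multiplicity}]
Put $W_n=\sum_PW_n(\Gamma_P)$ and $\kappa=\kappa(C)=W_2$. Theorem \ref{global}
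with $n=2$ gives $\kappa\le4\sqrt g$. By Proposition \ref{product}, Theorem
\ref{local} and \eqref{G},
\begin{equation}\label{linear}
\log m(C)\le\Bigl(\frac13-0.13\Bigr)W_2+\sum_{n\ge3}\frac{2\,W_n}{(n-1)n(n+1)} .
\end{equation}
All coefficients are positive, so Theorem \ref{global} yields
$$
\log m(C)\le\Bigl(\sum_{u\ge1}\frac4{(u+2)\sqrt u}-0.52\Bigr)\sqrt g .
$$
The first nine terms of the series add up to less than $3.726$. By convexity,
the rest is at most the integral from $19/2$ to $\infty$, which is
$4\sqrt2\arctan\sqrt{4/19}<2.434$. Thus
$\log m(C)\le5.64\sqrt g<\frac95\pi\sqrt g$.

If $\kappa=0$, then $m(C)=1$. Otherwise put $k=\lceil16g/\kappa^2\rceil$. A
branch of multiplicity $p$ has $s_i\le ip$, whence $W_n\le\binom n2\kappa$. Use
this in \eqref{linear} for $n\le k$, and Theorem \ref{global} for $n>k$. Since
$\frac1{(u+2)\sqrt u}\le\frac2{\sqrt u}-\frac2{\sqrt{u+1}}$, we find
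$$
\log m(C)\le\kappa\log k+8\sqrt{g/k}
\le\kappa\Bigl(1+\log\frac{16g}{\kappa^2}\Bigr)+2\kappa=B_g(\kappa). \qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $(U,0)$ be the base of the local universal deformation of $(X,L)$, with
its induced real structure. Let $\mathcal M\to U$ be the relative space of
stable maps of genus $0$ and class $L$. This map is proper and has finite fiber
over $0$. After shrinking $U$ it is finite, and $\mathcal M$ is a disjoint union
of pieces $\mathcal M_C$, one for each rational curve $C\in|L|$. By Nakayama's
lemma we may also assume that every fiber of $\mathcal M_C\to U$ has at most
$m(C)$ points.

Conjugation maps $\mathcal M_C$ to $\mathcal M_{\overline C}$. So a real
rational curve on a real fiber $X'$ of the deformation lies in a piece
$\mathcal M_C$ with $C$ real. It follows that
\begin{equation}\label{transfer}
r(X')\le\sum_{C\text{ real}}m(C).
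\end{equation}
The non-generic fibers lie over a countable union of proper analytic subsets
of the smooth germ $U$, by \cite{chen} and the theory of periods. Such a union
cannot contain the real locus of $U$. We may therefore take $X'$ real and
generic. It has the same $e_\RR$ as $X$, so $r(X')\ge|w_g|$ by Theorem
\ref{generic}. Both assertions now follow from \eqref{transfer} and Theorem
\ref{multiplicity}.
\end{proof}

\section{Concluding remarks}\label{remarks}

\subsection{On the constant}
We have not been able to remove the loss $\frac9{20}$ in Corollary
\ref{abundance}, and we have no example showing that a loss is necessary. By
Theorem \ref{main}, it would suffice to improve $\kappa\le4\sqrt g$ to
$\kappa=o(\sqrt g)$. Theorem \ref{global} alone cannot give this. A curve with
$\lfloor4\sqrt g\rfloor$ ordinary cusps and no other singular branches would
satisfy all its inequalities.

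\subsection{On other counts}
Like Theorem \ref{generic}, Theorem \ref{main} gives no curves when $e_\RR=0$
and $g$ is odd. However, \eqref{transfer} does not involve $w_g$. Any lower
bound valid for the generic members of a real deformation class extends, with
the factor $\exp(-\frac95\pi\sqrt g)$, to all its members with indecomposable
polarization. The same argument without conjugation shows that an
indecomposable system always contains at least $c_g^{11/20-o(1)}$ distinct
complex rational curves.

\subsection{On decomposable polarizations}
Some hypothesis on $L$ beyond primitivity is needed. Take a real elliptic $K3$
surface with a real section $\Sigma$, fiber $F$, and $24$ nodal fibers, as in
\cite{bl}. For $g\ge3$ the class $L=\Sigma+gF$ is ample and primitive, and
every member of $|L|$ is the sum of $\Sigma$ and $g$ fibers. No member is
irreducible. Only $\binom{g+23}{23}$ members have all their components
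rational, so abundance fails even if these are counted.

\section*{Appendix}

\begin{proof}[Proof of Lemma \ref{two}]
Write $G=G(\langle n,b\rangle)$, $x=b/n$, $K=\lfloor x\rfloor$, and
$H_K=1+\frac12+\dots+\frac1K$. By concavity,
$\int_1^n\log(u+b-1)\,du\le(n-1)\log(b+\frac{n-1}2)$. It therefore suffices to
prove
\begin{equation}\tag{A}\label{A}
G\ge(n-1)\Bigl(1.13+\log\Bigl(x+\frac{n-1}{2n}\Bigr)\Bigr)-\log n .
\end{equation}
The inequality $\log(1+1/y)\le1/\sqrt{y(y+1)}$ shows that $H_K-\log(K+c)$
increases with $K$ for $c\ge\frac34$. Hence
$$
H_K-\log(K+\tfrac34)>0.44,\qquad H_K-\log(K+1)\ge1-\log2 .
$$

\emph{The case $n=2$.} Here $G=H_K$ and $x=K+\frac12$, and \eqref{A} follows
from $0.44>1.13-\log2$.

\emph{The case $n=3$.} We need $G-2\log(x+\frac13)\ge2.26-\log3=1.1613\ldots$
If $b=3K+1$, then
$$
G=2H_K+\sum_{t=1}^K\frac1{K+2t}\ge2H_K+\frac13,
$$
and $0.88+\frac13>1.162$. If $b=3K+2$, then
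$$
G=2H_K+\sum_{t=0}^K\frac1{K+1+2t}\ge2H_K+\frac12\log3,
$$
and $2(1-\log2)+\frac12\log3>1.162$.

\emph{The case $n\ge4$.} The interval $[1,nb]$ contains all the gaps, and
$M=(nb+n+b-1)/2$ elements of the semigroup. So
$$
G=\sum_{\ell=1}^{nb}\frac1{i(\ell)}-H_M,\qquad
i(\ell)=\sum_{a=0}^{n-1}\max\Bigl(0,\Bigl\lceil\frac{\ell-ab}n\Bigr\rceil\Bigr).
$$
For an integer $z\ge1$, the mean of $i(\ell)$ over $n(z-1)<\ell\le nz$ is
$\sum_a\max(0,z-ax)$. This equals $z$ if $z\le K$. In general it has the form
$k(z+\frac x2)-\frac x2k^2$, and so is at most $(z+\frac x2)^2/(2x)$. Apply
Jensen's inequality for each $z$, and then use
$y^{-2}\ge(y-0.45)^{-1}-(y+0.55)^{-1}$, valid for $y\ge2.5$. With
$\mu=\frac{n+b}{2nb}<\frac14$, we obtain
$$
G\ge n\Bigl(H_K+\frac{4x}{2K+1.1+x}\Bigr)-\frac2{1+\mu}-H_M .
$$
Now $H_M\le\log(M+\frac12)+0.58=\log\frac{nb}2+\log(1+2\mu)+0.58$. The function
$\frac2{1+\mu}+\log(1+2\mu)$ is increasing, and is less than $2.006$ at
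$\mu=\frac14$. Thus
$$
\frac2{1+\mu}+H_M\le\log(n^2x)+1.9 .
$$
Put
$$
D(x)=H_K+\frac{4x}{2K+1.1+x}-\log\Bigl(x+\frac12\Bigr)-1.13 .
$$
Since $\log(x+\frac12)-\log x\ge\frac1{2x+1}$ and
$\log(x+\frac12)-\log(x+\frac{n-1}{2n})\ge\frac1{n(2x+1)}$, inequality \eqref{A}
follows from $nD(x)\ge\log n+0.77-\frac7{4(2x+1)}$. The right-hand side divided
by $n$ is largest at $n=4$, so it is enough to check that
$$
D(x)\ge0.54-\frac7{16(2x+1)} .
$$

For $K=1,2$ the function $D$ increases on $[K,K+1)$, because $D'\ge0$ is
equivalent to $2c\ge(c-x)^2$ with $c=2K+1.1$. The values $D(1)>0.44$,
$D(\frac32)>0.48$ and $D(2)>0.58$ then settle the intervals $[1,\frac32]$,
$[\frac32,2)$ and $[2,3)$, respectively. For $K\ge3$, use
$H_K\ge\log(K+\frac12)+0.577$ to get
$$
D(x)\ge\frac{4x}{2K+1.1+x}-\frac{x-K}{K+1/2}-0.553 .
$$
The right-hand side is concave in $x$, and exceeds $1.15-0.553>0.54$ at both
$x=K$ and $x=K+1$.
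\end{proof}

\end{document}
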